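# A short proof that inner amenable groups have vanishing ℓ²-Betti numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tucker-Drob recently proved that all ℓ²-Betti numbers of a countable inner amenable group vanish. We give a proof that takes about a page once the definitions are recalled. It counts von Neumann dimension over the centralizer of a single element. This gives a pointwise inequality for harmonic chains, valid in every countable group, from which the theorem follows by the triangle inequality.

## 1. Introduction

A countable group $G$ is *inner amenable* if there are nonempty finite sets $F_k\subseteq G$ such that

$$
|F_k|\to\infty
\qquad\text{and}\qquad
\frac{|gF_kg^{-1}\,\triangle\, F_k|}{|F_k|}\to0\quad\text{for every }g\in G. \tag{1}
$$

**Theorem 1** (Tucker-Drob [TD26]). *If $G$ is a countable inner amenable group, then $\beta_n^{(2)}(G)=0$ for every $n\ge0$.*

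**Previous results.** Cheeger and Gromov proved the theorem for infinite amenable groups [CG]. The case $n=1$ is due to Chifan, Sinclair and Udrea [CSU, Corollary D] and, independently, to Ozawa (unpublished; see [TD26]). Another proof of that case is in [TD20]. The degrees $n\ge2$ were settled in [TD26], which to my knowledge contains the only previous proof.

**What is new.** We give a simpler proof of Theorem 1 in full generality. The number $\beta_n^{(2)}(G)$ is controlled by certain spaces of harmonic $n$-chains, whose elements are square-summable functions $v\colon G\to\mathbb C^r$. We prove that, in every countable group, such functions satisfy

$$
\sum_{a\in F}|v(a)-v(1)|^2\;\le\;4d\,|\operatorname{bd}F|\,\|v\|^2
\qquad\text{for every finite }F\subseteq G.
$$

Here $\operatorname{bd}F$ is the boundary of $F$ under conjugation by a fixed finite set, and $d$ is a constant. The precise statement is Proposition 3. Under (1), it says that $v$ is close to $v(1)$ on most of an arbitrarily large set. Since $v$ is square-summable, this forces $v(1)=0$.

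Two new steps make the proof short.

1. The inequality is additive over conjugacy classes. We can therefore fix one element $h$ and count dimension over its centralizer, inside the original chain complex. The auxiliary tensor-product complex of [TD26], and the operators built on it, are not needed.
2. We truncate the differences $h^{-1}w-w$ of harmonic chains, and bound the dimension of the resulting space from below by evaluating at points. This removes the trace formulas of [TD26] and all of its analysis of torsion.

**What is borrowed.** Truncating harmonic chains and bounding their dimension by the size of a boundary is the method of [CG]. The cutoff that we use, and the idea of getting injectivity of the boundary map from a homotopy between $h$ and the identity, come from [TD26]. Lemma 2 is a form of the classical fact that central elements act trivially on group homology. Section 4 compares the two proofs.

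## 2. Definitions and standard facts

Let $G$ be any countable group, and fix $n\ge0$.

### Dimension

The group $G$ acts on $\ell^2(G;\mathbb C^r)$ by $(gw)(x)=w(g^{-1}x)$. Write $|\cdot|$ for the Euclidean norm on $\mathbb C^r$. Let $e_{x,l}$, for $x\in G$ and $1\le l\le r$, be the standard orthonormal basis of $\ell^2(G;\mathbb C^r)$.

Let $H\le G$, and let $U$ be a closed $H$-invariant subspace with orthogonal projection $P_U$. Its von Neumann dimension as a Hilbert $H$-module is

$$
\dim_HU=\sum_{Hx\in H\backslash G}\ \sum_{l=1}^r\|P_Ue_{x,l}\|^2 . \tag{2}
$$

For example, the space of all functions supported on $m$ given cosets $Hx$ has dimension $rm$. We use two textbook properties of Hilbert $H$-modules [Lü, Theorem 1.12].

* **(D1)** Let $U\to W$ be a bounded equivariant linear map. If it is injective, then $\dim_HU\le\dim_HW$. If it has dense image, then $\dim_HU\ge\dim_HW$.
* **(D2)** If $U_1\supseteq U_2\supseteq\cdots$ and $\dim_HU_1<\infty$, then $\dim_H\bigcap_jU_j=\inf_j\dim_HU_j$.

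### ℓ²-Betti numbers

Let $E$ be a countable contractible CW complex on which $G$ acts by freely permuting the cells. Write $E$ as an increasing union of $G$-invariant subcomplexes $X_1\subseteq X_2\subseteq\cdots$, each with finitely many orbits of cells.

Let $C_m(X_i)$ be the Hilbert space of square-summable complex $m$-chains on $X_i$, with $C_{-1}(X_i)=0$. The boundary maps $\partial$ are bounded on these spaces and compatible with the inclusions. Put

$$
Z_i=\ker\bigl(\partial\colon C_n(X_i)\to C_{n-1}(X_i)\bigr),
\qquad
B_i=\partial C_{n+1}(X_i).
$$

The reduced ℓ²-homology of $X_i$ is $Z_i/\overline{B_i}$. The Cheeger–Gromov definition, in homological form, is

$$
\beta_n^{(2)}(G)=\sup_i\ \inf_{j\ge i}\ \dim_G\overline{\operatorname{im}}\bigl(Z_i/\overline{B_i}\to Z_j/\overline{B_j}\bigr). \tag{3}
$$

See [CG, p. 198], and [Lü, (6.55) and (6.59)] for the agreement with Lück's definition.

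Say that a cycle *bounds* if it lies in $B_j$ for some $j$. The harmonic chains that we need form the closed $G$-invariant subspace

$$
V_i=\{v\in Z_i:\ v\text{ is orthogonal to every element of }Z_i\text{ that bounds}\}.
$$

It follows from the definition that

$$
\beta_n^{(2)}(G)\le\sup_i\ \dim_GV_i . \tag{4}
$$

Indeed, let $V_{ij}$ be the orthogonal complement of $Z_i\cap B_j$ in $Z_i$. The image in (3) is the image of $V_{ij}$, so by (D1) its closure has dimension at most $\dim_GV_{ij}$. As $j$ grows, the spaces $V_{ij}$ decrease to $V_i$, and (D2) gives (4).

### Coordinates

Fix $i$, and write $X=X_i$ and $V=V_i$. Let $r$ and $d$ be the numbers of $G$-orbits of $n$-cells and of $(n-1)$-cells of $X$. Choosing one oriented cell in each orbit identifies

$$
C_n(X)=\ell^2(G;\mathbb C^r),\qquad C_{n-1}(X)=\ell^2(G;\mathbb C^d).
$$

The map $\partial$ is equivariant, and the boundary of a cell is a finite chain. Hence there are a finite set $S\subseteq G$ and complex $d\times r$ matrices $M_s$ such that

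$$
(\partial w)(x)=\sum_{s\in S}M_s\,w(xs). \tag{5}
$$

For a finite set $F\subseteq G$, put

$$
\operatorname{bd}F=\bigcup_{s\in S}\bigl(sFs^{-1}\,\triangle\, F\bigr).
$$

## 3. The proof

**Lemma 2.** *Let $h\in G$ and let $H$ be its centralizer. If a cycle $z\in C_n(X)$ is supported on finitely many $H$-orbits of cells, then $hz-z$ bounds.*

*Proof.* The finitely supported cellular chains of $E$ form a free resolution of $\mathbb C$ over $\mathbb CH$. Translation by $h$ and the identity are both $H$-equivariant chain maps that induce the identity on $\mathbb C$. Any two such maps of a free resolution are equivariantly chain homotopic [Br, Lemma I.7.4]. So on finitely supported chains,

$$
h-1=\partial T+T\partial
$$

for some $H$-equivariant linear map $T$ of degree one.

Restricted to finitely many $H$-orbits of cells, each of $T$ and $\partial$ is a finite matrix over $\mathbb CH$. It is therefore bounded in the ℓ²-norm, and its values are supported on a fixed finite set of $H$-orbits. The identity thus extends by continuity to $z$, and $Tz\in C_{n+1}(X_j)$ for some $j$. Since $\partial z=0$, we get $hz-z=\partial Tz$. ∎

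**Proposition 3.** *For every $v\in V$ and every finite set $F\subseteq G$,*

$$
\sum_{a\in F}|v(a)-v(1)|^2\;\le\;4d\,|\operatorname{bd}F|\,\|v\|^2 .
$$

*Proof.* For each conjugacy class $K$ we have $\operatorname{bd}(F\cap K)=(\operatorname{bd}F)\cap K$, so both sides are additive over conjugacy classes. We may therefore assume that $F$ lies in the conjugacy class of one element $h$.

Let $H$ be the centralizer of $h$. The map $Hx\mapsto x^{-1}hx$ is a bijection from $H\backslash G$ onto the conjugacy class of $h$. Hence

$$
\chi(x)=\mathbf 1_F(x^{-1}hx)
$$

is the indicator function of a union of $|F|$ cosets $Hx$. Define

$$
U=\overline{\{\chi\cdot(h^{-1}w-w):\ w\in V\}}\ \subseteq\ \ell^2(G;\mathbb C^r).
$$

This subspace is $H$-invariant, because $H$ preserves $V$, fixes $\chi$, and commutes with $h$. We estimate $\dim_HU$ from above and from below.

*Step 1: $\partial$ is injective on $U$.* Suppose that $z\in U$ and $\partial z=0$. Since $z=\chi z$, Lemma 2 shows that the cycle $hz-z\in C_n(X)$ bounds. So for every $w\in V$,

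$$
\langle z,\ \chi\cdot(h^{-1}w-w)\rangle=\langle z,\ h^{-1}w-w\rangle=\langle hz-z,\ w\rangle=0 .
$$

Thus $z\perp U$, and $z=0$.

*Step 2: the upper bound.* If $x^{-1}hx\notin\operatorname{bd}F$, then $\chi(xs)=\chi(x)$ for all $s\in S$. For such $x$ and any cycle $c\in C_n(X)$, formula (5) gives

$$
\partial(\chi c)(x)=\chi(x)\,(\partial c)(x)=0 .
$$

Apply this to $c=h^{-1}w-w$ with $w\in V$, and pass to limits. Every element of $\partial U$ is then supported on the $|\operatorname{bd}F|$ cosets $Hx$ with $x^{-1}hx\in\operatorname{bd}F$. By Step 1 and (D1),

$$
\dim_HU\le d\,|\operatorname{bd}F| . \tag{6}
$$

*Step 3: the lower bound.* Given $a\in F$, choose $x$ with $a=x^{-1}hx$. Let $w=xv\in V$ and $u=\chi\cdot(h^{-1}w-w)\in U$. Then $\|u\|\le2\|v\|$ and

$$
u(x)=w(hx)-w(x)=v(a)-v(1).
$$

Since $u=P_Uu$, the Cauchy–Schwarz inequality gives

$$
|v(a)-v(1)|^2=\sum_{l=1}^r|\langle u,P_Ue_{x,l}\rangle|^2\le4\|v\|^2\sum_{l=1}^r\|P_Ue_{x,l}\|^2 .
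$$

Distinct elements $a$ correspond to distinct cosets $Hx$. Summing over $a\in F$ and using (2), we obtain

$$
\sum_{a\in F}|v(a)-v(1)|^2\le4\|v\|^2\dim_HU .
$$

Together with (6), this proves the proposition. ∎

**Proof of Theorem 1.** Let $(F_k)$ satisfy (1). Since $S$ is finite, $|\operatorname{bd}F_k|/|F_k|\to0$. For $v\in V$, the triangle inequality in $\ell^2(F_k;\mathbb C^r)$ and Proposition 3 give

$$
\sqrt{|F_k|}\;|v(1)|\ \le\ \|v\|+2\sqrt{d\,|\operatorname{bd}F_k|}\;\|v\| .
$$

Dividing by $\sqrt{|F_k|}$ and letting $k\to\infty$ gives $v(1)=0$. Every translate of $v$ also lies in $V$, so $v=0$. Thus $V_i=0$ for every $i$, and $\beta_n^{(2)}(G)=0$ by (4). ∎

## 4. Comparison with the original proof

Besides the definition (3), the only results quoted above are (D1), (D2), and the uniqueness up to homotopy of maps between free resolutions. Our cutoff $\chi$ corresponds to a single slice, the one over $h$, of a window module of [TD26]. The table shows what becomes of each part of that proof.

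| In [TD26] | Here |
|---|---|
| The normalized bar complex, the prism operators for all group elements, their assembly into one operator, and the windowed prism identity (§2.2, §3.1, Proposition 3.1) | One chain homotopy for one element, with no formula required (Lemma 2) |
| The conjugation complex $\ell^2(G)\otimes C_*$, its diagonal translation operator, and its window modules (§§3.1–3.3) | Not needed |
| Injectivity on the nonfixed part, and the commutator lemma (Proposition 4.2, Lemma 4.3) | The two displayed identities in Steps 1 and 2 |
| The fixed-space projections $\mathsf E_n$ and $e_h$, the two trace formulas, and the splitting of the trace into fixed and nonfixed parts (§3.4, first inequality of Proposition 4.4) | Replaced by one use of Cauchy–Schwarz (Step 3) |
| The operator inequalities and the self-improving estimate that absorb the torsion term (second inequality of Proposition 4.4) | Not needed, since no torsion term arises |

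What remains has the same shape as the Cheeger–Gromov argument for amenable groups. In that case, for $n\ge1$, one takes $H$ trivial, $\chi$ the indicator of a Følner set, and $U=\chi V$, and uses the fact that finitely supported cycles bound. For inner amenable groups, the trivial subgroup is replaced by the centralizer of $h$, and $w$ is replaced by $h^{-1}w-w$.
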